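\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\Ea}{\mathcal{E}}
\newcommand{\Ga}{\mathcal{G}}
\newcommand{\Gas}{\Gamma_{\rm as}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\numberwithin{equation}{section}

\begin{document}

\title{Optimal almost sure and Wasserstein contraction inequalities\\ for nonlinear diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Arnaudon and Del Moral proved that a McKean-Vlasov semigroup contracts the $2$-Wasserstein distance under a spectral condition on its coefficients. For additive noise they also proved that the stochastic flow contracts almost surely, up to a factor linear in time. This article gives the optimal form of these inequalities. Under the same condition, the same rate holds in the $p$-Wasserstein distance with a factor $t^{|1-2/p|}$, for $1\le p\le 3$ in general and for $1\le p\le\infty$ when the noise is additive. The range and the exponent are sharp. For Langevin models with a convex interaction potential of bounded Hessian, we compute the best almost sure constant at every time; it grows like $\sqrt t$. We then characterize the convex interaction potentials for which this constant is bounded uniformly in time and in the other parameters of the model. They include $|z|^q$ for all $q\ge2$, in any dimension. For these potentials the almost sure inequality holds with the $1$-Wasserstein distance, and exponential contraction persists without confinement.
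\end{abstract}

\section{Introduction}

\subsection{Description of the models}

The symbol $|\cdot|$ is used for the Euclidean norm of a vector and the Frobenius norm of a matrix. We write $\|A\|$ for the operator norm of a linear map, $\|v\|_p$ for the $L^p$ norm of a random vector, and $\WW_p$ for the Wasserstein distance of order $p\in[1,\infty]$.

A diffusion with additive noise whose drift satisfies $\la x-y,b(x)-b(y)\ra\le-\lambda|x-y|^2$ contracts almost surely at rate $\lambda$. It therefore contracts every $\WW_p$ at that rate, with constant one. Our purpose is to determine what remains of this fact when the coefficients depend on the law of the process.

Let $W$ be an $r$-dimensional Brownian motion, and let $b_t$ and $\sigma_t$ map $\RR^{2d}$ to $\RR^d$ and $\RR^{d\times r}$. As in~\cite{AD}, the nonlinear flow is defined by
\begin{equation}\label{flow}
dX^\mu_t(x)=b_t\big(\phi_t(\mu),X^\mu_t(x)\big)\,dt+\sigma_t\big(\phi_t(\mu),X^\mu_t(x)\big)\,dW_t,\qquad X^\mu_0(x)=x.
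\end{equation}
Here $b_t(\eta,y)=\int\eta(dx)\,b_t(x,y)$, and likewise for $\sigma_t$. The measure $\phi_t(\mu)$ is the law of $X_t^\mu(Z)$ when $Z$ has law $\mu$ and is independent of $W$. Since the coefficients may depend on time, nothing is lost by starting at time $0$.

Let $\partial_1,\partial_2$ be the differentials in the two space variables, and set
$$
Q_t(x,y;u,v)=\la v,\partial_1b_t(x,y)u+\partial_2b_t(x,y)v\ra .
$$
In terms of quadratic forms, the spectral condition of~\cite{AD} with parameter $\lambda\in\RR$ reads as follows.\medskip

{\em $(H_C)$ : For all $t\ge0$ and $x,y,u,v\in\RR^d$,
$$
Q_t(x,y;u,v)+Q_t(y,x;v,u)+|\partial_1\sigma_t(x,y)u+\partial_2\sigma_t(x,y)v|^2\le-\lambda\,(|u|^2+|v|^2).
$$}

We consider two classes of models. In a {\em Lipschitz model}, the coefficients and their first space derivatives are continuous in $(t,x,y)$, these derivatives are bounded, and the initial laws have a second moment. We then set
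$$
L=\sup\|\partial_1b_t\|,\qquad \ell_1=\sup\|\partial_1\sigma_t\|,\qquad \ell_2=\sup\|\partial_2\sigma_t\| .
$$
A {\em Langevin model} is given by $\sigma_0\ge0$, $\lambda\in\RR$ and two $C^2$ potentials, with
\begin{equation}\label{langevin}
\sigma=\sigma_0I,\qquad b(x,y)=-\nabla U(y)-\nabla V(y-x),\qquad \nabla^2U\ge\lambda I,\qquad V\mbox{ even and convex}.
\end{equation}
It satisfies $(H_C)$, and $L=\sup\|\nabla^2V\|$ may be infinite. We assume that both Hessians have polynomial growth and that the initial laws have moments of all orders. When $L<\infty$, a second moment and no growth condition are enough. The flow of a Langevin model is defined for every continuous path $W$ and depends continuously on it; see the appendix.

Two quantities measure the stability of a model. We let $\Gamma_p(t)$ and $\Gas(t)$ be the smallest constants such that, for all $\eta,\mu,x,y$,
\begin{align}
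\WW_p(\phi_t(\eta),\phi_t(\mu))&\le \Gamma_p(t)\,e^{-\lambda t}\,\WW_p(\eta,\mu),\label{def-Gp}\\
|X^\eta_t(x)-X^\mu_t(y)|&\le e^{-\lambda t}\big(|x-y|+\Gas(t)\,\WW_2(\eta,\mu)\big)\quad\mbox{almost surely}.\label{def-Gas}
\end{align}
The two flows in (\ref{def-Gas}) share the same noise.

\subsection{Statement of the main results and organisation}

The main stability theorem of Arnaudon and Del Moral~\cite[theorem 2.2]{AD} says that $\Gamma_2(t)\le1$ under $(H_C)$. Their almost sure inequality~\cite[(1.7) and corollary 3.2]{AD} says that $\Gas(t)\le Lt$ when the noise is additive. The second bound is empty for the granular media potential $V(z)=|z|^3/3$ of~\cite{BCCP}.

For Langevin models, contraction in $\WW_2$ goes back to~\cite{CMV,CGM}. Much less is known for $p\ne2$. In dimension one, other values of $p$ are accessible through quantile functions~\cite{LT}. In higher dimension the usual symmetrization of the interaction term loses its sign when $p\neq2$. For instance, the recent $L^{2p}$ coupling estimates of~\cite{Miannay} are proved for $p>1$ only when $d=1$ or $V$ is quadratic. The $\WW_1$ estimates of~\cite{EGZ,DEGS} allow nonconvex potentials, but require an interaction force that is small or close to linear. The closest work is the sequel~\cite{AD2} of~\cite{AD}. It gives $\WW_1$ estimates and almost sure estimates for Lipschitz drifts and additive noise, assuming that the flow with frozen law contracts at a rate larger than $L$.

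None of our results needs a smallness condition. Theorem~\ref{theo-general} shows that, for Lipschitz models, $(H_C)$ alone gives
\begin{equation}\label{intro-1}
\Gamma_p(t)=O\big(t^{|1-2/p|}\big)
\end{equation}
for $1\le p\le3$, and for $1\le p\le\infty$ when the noise is additive. At $p=2$ our explicit bound reduces to $\Gamma_2(t)\le 1$. The threshold $3$ cannot be improved, and for $d\ge2$ neither can the exponent.

For Langevin models the exponent is halved. Theorem~\ref{theo-bounded} gives $\Gamma_p(t)\le(1+Lt/2)^{|1/2-1/p|}$ and
\begin{equation}\label{def-G}
\Gas(t)\le G(Lt)\quad\mbox{with}\quad
G(\tau)=\begin{cases}1-e^{-\tau}&\mbox{if }\tau\le\log2,\\[1mm]
\sqrt{\frac14+\frac12(\tau-\log2)}&\mbox{if }\tau\ge\log2 .\end{cases}
\end{equation}
Note that $G(\tau)\le\min(\tau,\sqrt{\tau/2})$. For $d\ge2$, a single smooth model gives equality in (\ref{def-G}) at all times.

Convexity alone thus does not remove the time factor. Our main result, theorem~\ref{theo-main}, says exactly which interaction potentials do. Let $\alpha(z)$ be the smallest eigenvalue of $\nabla^2V(z)$.\medskip

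{\em $(H_V)$ : For some $K\ge1$ and all $z_1,z_2\in\RR^d$,
$$
\|\nabla^2V(z_1+z_2)\|\le K\,\big(\alpha(z_1)+\alpha(z_2)\big).
$$}

This condition is necessary and sufficient for the almost sure inequality
\begin{equation}\label{main}
|X^\eta_t(x)-X^\mu_t(y)|\le e^{-\lambda t}\big(|x-y|+C\,\WW_1(\eta,\mu)\big)
\end{equation}
to hold with a constant that depends only on $V$. Compared with~\cite[(1.7)]{AD}, the factor $t$ and the bound on the Hessian have disappeared, and $\WW_1$ has replaced $\WW_2$. It follows that $\Gamma_p(t)\le1+C$ for all $p$ and $t$.

Condition $(H_V)$ holds for $V(z)=|z|^q/q$ with any $q\ge2$, with $K=(q-1)2^{q-2}$. It holds when $\nabla^2V$ is bounded above and below by positive constants, and it is stable under sums. It fails for $(1+|z|^2)^{q/2}$ when $1\le q<2$.

Theorem~\ref{theo-one} characterizes contraction with constant one. For $V(z)=|z|^q/q$ with $q\geq 2$ and $d\ge2$, the criterion is
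\begin{equation}\label{disc}
(1-2/p)^2+(1-2/q)^2\le1 .
\end{equation}
The analogous question for the porous medium equation is studied in~\cite{HL}.

Section~\ref{sec-ext} contains two extensions. The first concerns the granular media equation, where $U=0$. For $V(z)=|z|^q/q$ with $q>2$, the articles~\cite{CMV,CGM} give polynomial contraction in $\WW_2$, and~\cite{BGG} gives exponential convergence to equilibrium in $\WW_2$. We obtain exponential contraction between any two solutions with the same mean, almost surely and in every $\WW_p$. The second extension concerns particle systems. We do not treat the diffusions on manifolds considered in~\cite{AD}. The examples that prove sharpness in theorems~\ref{theo-general} and~\ref{theo-bounded} are built in the appendix.

\section{Nonlinear diffusion semigroups}

\subsection{A linear equation for the increments}

We use a finite difference form of the variational equation of~\cite{AD}. Let $(Z_0,Z_1)$ be a coupling of $(\mu,\eta)$, independent of $W$, and set
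$$
X^0_t=X^\mu_t(Z_0),\qquad X^1_t=X^\eta_t(Z_1),\qquad X^\epsilon_t=(1-\epsilon)X^0_t+\epsilon X^1_t,\qquad v_t=e^{\lambda t}(X^1_t-X^0_t).
$$
A prime means that a variable is evaluated at a second, independent sample point $\omega'$, and $\EE'$ integrates over $\omega'$ only. Define
$$
B_1=\int_0^1\partial_1b_t(X^{\epsilon\prime}_t,X^\epsilon_t)\,d\epsilon,\qquad
B_2=\lambda I+\int_0^1\partial_2b_t(X^{\epsilon\prime}_t,X^\epsilon_t)\,d\epsilon,\qquad
S_i=\int_0^1\partial_i\sigma_t(X^{\epsilon\prime}_t,X^\epsilon_t)\,d\epsilon .
$$
Omitting the time index, we have
\begin{equation}\label{lin}
dv=\EE'[B_1v'+B_2v]\,dt+\EE'[S_1v'+S_2v]\,dW .
\end{equation}
Condition $(H_C)$, Jensen's inequality and the exchange of $\omega$ and $\omega'$ give, for every square integrable $k$,
\begin{equation}\label{diss}
2\,\EE\la k,\EE'[B_1k'+B_2k]\ra+\EE\,\big|\EE'[S_1k'+S_2k]\big|^2\le0 .
\end{equation}
The case $u=0$ of $(H_C)$ gives, for every $w\in\RR^d$,
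\begin{equation}\label{frozen}
\la w,\EE'[B_2]w\ra+\big|\EE'[S_2]w\big|^2\le0 .
\end{equation}

Lower bounds will come from the following observation. Suppose that $\sigma=0$ and that $\mu=\sum_i m_i\delta_{x_i}$ has finitely many distinct atoms. The atoms solve an ordinary differential equation and remain distinct. We call {\em tangent map} the Jacobian of its flow at time $t$, multiplied by $e^{\lambda t}$, and denote it by $J_t$. For a small enough displacement of distinct atoms, the $\WW_p$ distance is the norm of the displacement in the weighted space $\ell^p(m)$. Hence
\begin{equation}\label{atoms}
\Gamma_p(t)\ge\|J_t\|_{\ell^p(m)\to\ell^p(m)} .
\end{equation}

\subsection{Some Wasserstein estimates}

\begin{theo}\label{theo-general}
Consider a Lipschitz model satisfying $(H_C)$, and let $\Lambda=L+\ell_1^2+2\ell_1\ell_2$. Then
\begin{equation}\label{gen-1}
\Gamma_p(t)\le\big(1+3\Lambda t+\ell_1\sqrt t\,\big)^{|1-2/p|}\qquad(1\le p\le3).
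\end{equation}
For $p>3$, $\Gamma_p(t)$ may grow exponentially. If $\sigma_t$ does not depend on $(x,y)$, then
\begin{equation}\label{gen-2}
\Gamma_p(t)\le(1+Lt)^{|1-2/p|}\qquad(1\le p\le\infty).
\end{equation}
Conversely, for any $d\ge2$, $\lambda\in\RR$ and $\sigma_0\ge0$, there is a smooth time homogeneous Lipschitz model satisfying $(H_C)$, with $\sigma=\sigma_0I$ and $L=1$, such that
\begin{equation}\label{gen-low}
\Gamma_p(t)\ge\tfrac16\,t^{|1-2/p|}\qquad(t\ge1,\ 1\le p\le\infty).
\end{equation}
\end{theo}

\begin{proof}
Keep the bounded coefficients of (\ref{lin}) fixed. The equation then has a unique solution for any square integrable initial value that is measurable at time $0$. This defines a linear operator $T_t:v_0\mapsto v_t$. Since the coupling is arbitrary, it suffices to bound the norm of $T_t$ on $L^p$. By (\ref{diss}), $T_t$ is a contraction on $L^2$.

For $p=1$, assume $\|v_0\|_1\le1$. Write $v=g+k$, where
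$$
dg=\EE'[B_2]g\,dt+\EE'[S_2]g\,dW,\qquad g_0=v_0 .
$$
By (\ref{frozen}), $|g|^2$ is a supermartingale. So is $|g|$, and thus $\|g_t\|_1\le1$. The process $k$ starts from $0$ and solves (\ref{lin}) with the additional terms $\EE'[B_1g']\,dt+\EE'[S_1g']\,dW$, whose coefficients are bounded by $L$ and $\ell_1$. From (\ref{diss}) we get
$$
\partial_t\|k\|_2^2\le2\big(L+\ell_1(\ell_1+\ell_2)\big)\|k\|_2+\ell_1^2\le2\Lambda\|k\|_2+\ell_1^2 .
$$
For every $\delta>0$, the function $(\delta+\Lambda t+\ell_1\sqrt t)^2$ is a positive supersolution of this inequality. Hence $\|v_t\|_1\le1+\Lambda t+\ell_1\sqrt t$.

For $p=3$, note that the Hessian of $|v|^3$ is at most $6|v|I$. It\^o's formula and (\ref{frozen}) yield
$$
\partial_t\|v\|_3^3\le3\,\EE\Big[|v|\Big((L+2\ell_1\ell_2)\,|v|\,\|v\|_1+\ell_1^2\|v\|_1^2\Big)\Big]\le3\Lambda\|v\|_2^3\le3\Lambda\|v_0\|_3^3 .
$$
The norm of $T_t$ on $L^3$ is therefore at most $(1+3\Lambda t)^{1/3}$.

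If $\ell_1=\ell_2=0$, then $\partial_t|v|\le L\|v\|_1\le L\|v_0\|_2$. The norm on $L^\infty$ is then at most $1+Lt$.

These computations remain valid for $\mathbb C^d$-valued data, because (\ref{diss}) and (\ref{frozen}) can be added over real and imaginary parts. The Riesz-Thorin theorem for Hilbert space valued functions, applied between $2$ and each of $1,3,\infty$, gives (\ref{gen-1}) and (\ref{gen-2}).

Finally, take $d=r=1$, $b(x,y)=-(\lambda+1)y$ and $\sigma(x,y)=y$. Condition $(H_C)$ holds, and the choice $\eta=\delta_1$, $\mu=\delta_0$ gives $\Gamma_p(t)\ge e^{(p-3)t/2}$. The bound (\ref{gen-low}) is proved in the appendix.
\end{proof}

Since $\Gamma_\infty\le1+\Gas$, (\ref{gen-low}) shows that the bound $\Gas(t)\le Lt$ of~\cite{AD} has the right order for general drifts. We now show that this is not so for Langevin models.

\subsection{The best almost sure constant}

For a Langevin model we work on the space of triples $\omega=(y,x,W)$, equipped with the law of $(Z_0,Z_1,W)$. Equation (\ref{lin}) becomes
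\begin{equation}\label{lin-L}
\partial_tv=-Av-\EE'[H(v-v')],
\end{equation}
with the positive semidefinite matrices
$$
A=\int_0^1\nabla^2U(X^\epsilon_t)\,d\epsilon-\lambda I,\qquad
H(\omega,\omega')=\int_0^1\nabla^2V(X^\epsilon_t-X^{\epsilon\prime}_t)\,d\epsilon=H(\omega',\omega).
$$
It holds at {\em every} $\omega$, whether or not $(y,x)$ lies in the support of the coupling. A pointwise bound on $v_t$ is therefore a bound on $e^{\lambda t}|X^\eta_t(x)-X^\mu_t(y)|$ for all $x$, $y$ and $W$. By symmetry,
\begin{equation}\label{energy}
2\,\EE\la k,\EE'[H(k-k')]\ra=\EE\EE'\la k-k',H(k-k')\ra\ge0 .
\end{equation}
In particular $\|v_t\|_2$ is nonincreasing.

Equation (\ref{lin-L}) is an alignment equation with a matrix kernel, and it has no maximum principle. The idea of bounding the growth of one velocity by the total energy is used for such kernels by Shu and Tadmor~\cite{ST}.

\begin{theo}\label{theo-bounded}
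For any Langevin model with $\nabla^2V\le LI$, any $t\ge0$ and any $1\le p\le\infty$,
\begin{equation}\label{L-up}
\Gas(t)\le G(Lt)\quad\mbox{and}\quad \Gamma_p(t)\le(1+Lt/2)^{|1/2-1/p|}.
\end{equation}
Conversely, let $d\ge2$, $\lambda\in\RR$, $\sigma_0>0$, $L>0$ and $V(z)=L\la e_1,z\ra^2/2$, with $e_1$ the first basis vector. There is a smooth $U$ with $\nabla^2U\ge\lambda I$ such that
\begin{equation}\label{L-low}
\Gas(t)=G(Lt)\quad(t\ge0),\qquad \Gamma_p(t)\ge\tfrac1{11}(Lt)^{|1/2-1/p|}\quad(Lt\ge1,\ 1\le p\le\infty).
\end{equation}
\end{theo}

\begin{proof}
Let $v$ solve (\ref{lin-L}) with $\|v_0\|_2\le1$. Fix $\omega$ and write $\EE'\la v,Hv\ra=Ls^2$, where $0\le s\le|v|$. The Cauchy-Schwarz inequality for the form $\EE'\la\cdot,H\cdot\ra$ gives $\EE'\la v,Hv'\ra\le Ls$. Hence
\begin{equation}\label{point}
\partial_t|v|^2\le2L\max_{0\le s\le|v|}s(1-s)\le L/2 .
\end{equation}
The function $G$ is a $C^1$ bijection of $[0,\infty)$ with $\dot G>0$, and $G\dot G=\max_{0\le s\le G}s(1-s)$. Thus $\partial_tG^{-1}(|v|)\le L$ wherever $v\ne0$. By homogeneity, $|v_t(\omega)|\le G(Lt)\|v_0\|_2$ at every point $\omega=(x,x,W)$. With an optimal coupling this bounds $|X^\eta_t(x)-X^\mu_t(x)|$.

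When $\eta=\mu$ and the coupling is diagonal, $v'=0$ almost surely, so $|X^\mu_t(x)-X^\mu_t(y)|\le e^{-\lambda t}|x-y|$. The triangle inequality proves the first bound in (\ref{L-up}).

For the second, note that $A\ge0$ and that $H$ is bounded. Duhamel's formula therefore defines the solution operator $T_t$ of (\ref{lin-L}) on every $L^p$. By (\ref{point}), its norm on $L^\infty$ is at most $(1+Lt/2)^{1/2}$. Let $w$ be a bounded solution of (\ref{lin-L}) with the reversed coefficients $(A_{t-s},H_{t-s})$. In $\partial_s\la v_s,w_{t-s}\ra$ the terms containing $A$ cancel, and the remaining terms have mean zero by the symmetry of $H$. So the adjoint of $T_t$ is an operator of the same kind, and the same bound holds on $L^1$. We interpolate with $L^2$ as before. The proof of (\ref{L-low}) is in the appendix.
\end{proof}

\section{Uniform contraction inequalities}

\subsection{A necessary and sufficient condition}

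\begin{theo}\label{theo-main}
Let $V$ be an even convex $C^2$ potential whose Hessian has polynomial growth. The following assertions are equivalent.
\begin{enumerate}
\item[(i)] Condition $(H_V)$ holds.
\item[(ii)] There is a constant $C$ such that (\ref{main}) holds for all $t,x,y,\eta,\mu$ and for every choice of $(\lambda,U,\sigma_0)$ in (\ref{langevin}).
\item[(iii)] Assertion (ii) holds with $\WW_1$ replaced by $\WW_p$, for some finite $p$.
\end{enumerate}
In that case $C$ can be chosen to depend only on $K$, and $\Gamma_p(t)\le1+C$ for all $t\ge0$ and $1\le p\le\infty$.
\end{theo}

Assume $(H_V)$, and introduce the time dependent weights
$$
h(\omega,\omega')=\int_0^1\alpha(X^\epsilon_t-X^{\epsilon\prime}_t)\,d\epsilon,\qquad a=\EE'[h],\qquad\bar a=\EE[a],\qquad\Ea(k)=\EE\EE'\big[h\,|k-k'|^2\big].
$$
We have $H\ge hI$. For any three sample points, $(H_V)$ gives
\begin{equation}\label{triangle}
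h(\omega_1,\omega_2)\le\|H(\omega_1,\omega_2)\|\le K\big(h(\omega_1,\omega_3)+h(\omega_2,\omega_3)\big).
\end{equation}
Integrating over $\omega_3$, or over $(\omega_1,\omega_2)$, we find that at every point
\begin{equation}\label{degree}
\|H\|\le K(a+a')\quad\mbox{and}\quad\bar a\le2Ka .
\end{equation}

Weights that satisfy (\ref{triangle}) have a spectral gap. For the distances of a finite metric space this was shown by Byrne, Johnston, Schildkraut and Tait~\cite{BJST}. We need the following version.

\begin{lem}\label{lem-gap}
With $P=6K+2$, any random vector $k$ with moments of all orders satisfies
$$
\EE\big[a\,|k-\EE k|^2\big]+\bar a\,\|k-\EE k\|_2^2\le P\,\Ea(k).
$$
\end{lem}

\begin{proof}
Write $h_{ij}=h(\omega_i,\omega_j)$ and $k_i=k(\omega_i)$. By (\ref{triangle}), either $h_{12}\le2Kh_{13}$ or $h_{12}\le2Kh_{23}$. In both cases
$$
h_{12}|k_1-k_3|^2\le2Kh_{13}|k_1-k_3|^2+2h_{12}|k_1-k_2|^2+4Kh_{23}|k_2-k_3|^2 .
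$$
Integration over the three points gives the claim.
\end{proof}

The next proposition is the key step. It splits $v$ into a part that is damped in $L^1$ and a remainder. The total damping of the first part controls the energy supplied to the remainder, however large the weights are.

\begin{prop}\label{prop-key}
Assume $(H_V)$ and set $\theta_t=\int_0^t\bar a_s\,ds$. There are constants $C,c>0$, depending only on $K$, such that at every point
\begin{equation}\label{key-1}
|v_t|\le e^{-\theta_t/(2K)}|v_0|+C\|v_0\|_1 .
\end{equation}
If in addition $A=0$ and $\EE v_0=0$, then
\begin{equation}\label{key-2}
|v_t|\le Ce^{-c\theta_t}\big(|v_0|+\|v_0\|_1\big).
\end{equation}
\end{prop}

\begin{proof}
All variables below have moments of every order, locally uniformly in time, which justifies differentiation under $\EE$. Constants depend only on $K$ and may change from line to line. By homogeneity we assume $\|v_0\|_1\le1$.

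{\em Step 1: the damped part.} Let $\partial_tg=-(A+\EE'[H])g$ with $g_0=v_0$, and set $\rho=\EE[a|g|]$. Then $\partial_t|g|\le-a|g|$. With (\ref{degree}), this gives
\begin{equation}\label{g}
|g_t|\le e^{-\theta_t/(2K)}|v_0|,\qquad\partial_t\|g\|_1\le-\rho,\qquad\int_0^\infty\rho\,dt\le1,\qquad\bar a\,\|g\|_1\le2K\rho .
\end{equation}

{\em Step 2: the energy of the remainder.} The difference $k=v-g$ starts from $0$ and satisfies
\begin{equation}\label{k}
\partial_tk=-Ak-\EE'[H(k-k')]+\EE'[Hg'],\qquad|\EE'[Hg']|\le K\big(a\|g\|_1+\rho\big).
\end{equation}
Write $\Ea=\Ea(k_t)$. Lemma~\ref{lem-gap} and the Cauchy-Schwarz inequality give
\begin{equation}\label{ak}
\EE[a|k|]\le\sqrt{P\bar a\Ea}+\bar a\|k\|_2 .
\end{equation}
We use (\ref{energy}) and (\ref{ak}), and then Young's inequality, $\|g\|_1\le1$ and the last bound in (\ref{g}):
\begin{align}
\partial_t\|k\|_2^2&\le-\Ea+2K\|g\|_1\big(\sqrt{P\bar a\Ea}+\bar a\|k\|_2\big)+2K\rho\|k\|_2\nonumber\\
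&\le-\tfrac12\Ea+C\rho\,(1+\|k\|_2).\label{k2}
\end{align}
The derivative of $(1+\|k\|_2^2)^{1/2}$ is thus at most $C\rho$. It follows that
\begin{equation}\label{k3}
\sup_{t\geq 0}\|k_t\|_2\le C\quad\mbox{and}\quad\int_0^\infty\Ea\,dt\le C .
\end{equation}

{\em Step 3: the pointwise bound.} By (\ref{k}) and (\ref{degree}),
$$
\partial_t|k|\le-a|k|+K\big(a\|k\|_1+\EE[a|k|]\big)+K(a+\rho).
$$
By (\ref{ak}), (\ref{k3}) and $\bar a\le2Ka$, we have $\EE[a|k|]\le\Ea+Ca$ at every point. Hence, for some constant $C_0$,
$$
\partial_t|k|\le-a\,(|k|-C_0)+K(\Ea+\rho).
$$
Therefore $(|k_t|-C_0)_+\le K\int_0^\infty(\Ea+\rho)\,ds\le C$. Together with (\ref{g}), this proves (\ref{key-1}).

{\em Step 4: decay.} If $A=0$ and $\EE v_0=0$, then $\EE v_t=0$ and $|\EE k|\le\|g\|_1\le1$. Lemma~\ref{lem-gap} and (\ref{g}) give $\bar a\|k\|_2^2\le P\Ea+2K\rho$. Let $Y=\|k\|_2^2+C_1\|g\|_1$. For $C_1$ large enough, (\ref{g}), (\ref{k2}) and (\ref{k3}) imply
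$$
\partial_tY\le-\tfrac12\Ea-\rho\le-c\,\bar a\,Y .
$$
Hence $\|v_t\|_1\le Ce^{-c\theta_t}$. Choose $s\le t$ with $\theta_s=\theta_t/2$. Applying (\ref{key-1}) on $[s,t]$ and on $[0,s]$ gives (\ref{key-2}).
\end{proof}

\begin{proof}[Proof of theorem~\ref{theo-main}]
Inequality (\ref{key-1}) with a $\WW_1$-optimal coupling shows that (i) implies (ii). Taking $L^p$ norms in (\ref{main}) gives the bound on $\Gamma_p$. Clearly (ii) implies (iii).

Assume (iii), with $C\ge1$. We test it on configurations at rest, with $\sigma_0=0$. Take distinct points $x_0=0$, $x_1=z_1$, $x_2=-z_2$, a mass $m\in[0,1)$, and $\mu=(1-m)\delta_{x_0}+m\delta_{x_2}$. Let $A_0=A_2=0$, let $A_1$ be any positive semidefinite matrix, and set
$$
q_i(x)=-\lambda\big(\la x_i,x\ra-\tfrac12|x_i|^2\big)-\la\nabla V*\mu(x_i),x-x_i\ra+\tfrac12\la x-x_i,A_i(x-x_i)\ra .
$$
As $\lambda\to-\infty$ we have $q_i(x_i)-q_j(x_i)=|\lambda|\,|x_i-x_j|^2/2+O(1)$. Fix $\lambda$ so that these differences are positive for $j\neq i$. Let $U_0$ be the convolution of $\max_iq_i$ with an even mollifier of small support. It is smooth and convex, and it differs from $q_i$ by a constant near $x_i$. For $U=\lambda|x|^2/2+U_0$ we then have $\phi_t(\mu)=\mu$, $X^\mu_t(x_i)=x_i$ and $\nabla^2U(x_i)=\lambda I+A_i$.

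Put $H_i=\nabla^2V(z_i)$ and $H_{12}=\nabla^2V(z_1+z_2)$. We differentiate (iii), at $x=y=x_1$, with respect to the positions of the atoms. Every solution of
\begin{equation}\label{three}
\begin{gathered}
\dot v_0=mH_2(v_2-v_0),\qquad\dot v_2=(1-m)H_2(v_0-v_2),\\
\dot v_1=-A_1v_1+(1-m)H_1(v_0-v_1)+mH_{12}(v_2-v_1),\qquad v_1(0)=0,
\end{gathered}
\end{equation}
must then satisfy
\begin{equation}\label{three-b}
|v_1(t)|\le C\big((1-m)|v_0(0)|^p+m|v_2(0)|^p\big)^{1/p}.
\end{equation}

First take $A_1=0$, $m=(4C)^{-p}$, $v_0(0)=0$ and $v_2(0)=u$, a unit eigenvector for the largest eigenvalue of $H_{12}$. Then $|v_1|\le1/4$. Also $v_2-v_0=e^{-tH_2}u$ and $(1-m)v_0+mv_2=mu$, so $|v_0|\le1$ and $|v_2-u|\le t\|H_2\|$. If $T(\|H_1\|+\|H_2\|)\le1/4$, we get on $[0,T]$
$$
\la u,\dot v_1\ra\ge\tfrac m2\|H_{12}\|-2\|H_1\| .
$$
Integration gives $mT\|H_{12}\|\le3/2$, and hence
\begin{equation}\label{nec-1}
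\|H_{12}\|\le6\,(4C)^p\big(\|H_1\|+\|H_2\|\big).
\end{equation}

Next we show that
\begin{equation}\label{nec-2}
\|H_1\|\le4C^2\alpha(z_1).
\end{equation}
Otherwise $d\ge2$, and $\|H_1\|>4R^2\alpha(z_1)$ for some $R>C$. Let $u,w$ be orthonormal eigenvectors for the largest and the smallest eigenvalue of $H_1$. Set $v_*=u/2+Rw$ and $F=H_1(u-v_*)$. Then
$$
\la F,v_*\ra=\|H_1\|/4-R^2\alpha(z_1)>0 .
$$
Let $A_1$ be the sum of $FF^T/\la F,v_*\ra$ and the orthogonal projection onto $v_*^\perp$. This matrix is positive definite and $A_1v_*=F$. With $m=0$ and $v_0=u$, the solution $v_1(t)$ converges to $v_*$. Since $|v_*|>C$, this contradicts (\ref{three-b}).

By continuity, (\ref{nec-1}) and (\ref{nec-2}) hold for all $z_1,z_2$. Together they give $(H_V)$.
\end{proof}

\subsection{Contraction with constant one}

With the convention $0/0=0$, set
$$
\varepsilon_V=\sup_z\ \frac{\|\nabla^2V(z)\|-\alpha(z)}{\|\nabla^2V(z)\|+\alpha(z)} .
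$$
In dimension one $\varepsilon_V=0$. For $V(z)=|z|^q/q$ and $d\ge2$ we have $\varepsilon_V=1-2/q$, which leads to (\ref{disc}). The algebraic condition below is the one found by Cialdea and Maz'ya~\cite{CM} for the $L^p$ dissipativity of certain second order systems.

\begin{theo}\label{theo-one}
Let $V$ be as in theorem~\ref{theo-main} and let $1\le p\le\infty$. Then $\Gamma_p(t)\le1$ for all $t$ and all $(\lambda,U,\sigma_0)$ if and only if $(1-2/p)^2+\varepsilon_V^2\le1$.
\end{theo}

\begin{proof}
We use the sharp form of the Kantorovich inequality. If $M\neq0$ is positive semidefinite with extreme eigenvalues $m_-\le m_+$, the supremum of the angle between $u$ and $Mu\ne0$ is $\arcsin\frac{m_+-m_-}{m_++m_-}$. For the Hessians of $V$ this angle is at most $\vartheta_V=\arcsin\varepsilon_V$. For the differentials of $\Phi(v)=|v|^{p-2}v$ it is at most $\vartheta_p=\arcsin|1-2/p|$, with equality if $d\geq 2$. The condition of the theorem means $\vartheta_V+\vartheta_p\le\pi/2$.

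Assume this condition, with $1<p<\infty$. The vectors within an angle $\vartheta\le\pi/2$ of $v-v'$ form a convex cone. By averaging, $H(v-v')$ and $\Phi(v)-\Phi(v')$ lie in the cones of angles $\vartheta_V$ and $\vartheta_p$. Therefore
$$
\partial_t\|v\|_p^p\le-\tfrac p2\,\EE\EE'\la H(v-v'),\Phi(v)-\Phi(v')\ra\le0 .
$$
For $p=1$ or $\infty$ the condition forces $\varepsilon_V=0$, and we pass to the limit in $p$.

Suppose now that the condition fails, so that $d\ge2$, and first let $p<\infty$. There are $z\ne0$ and $u$ such that, for $M=\nabla^2V(z)$, the angle between $u$ and $Mu$ exceeds $\pi/2-\vartheta_p$. In the plane of $u$ and $Mu$, choose a unit vector $n$ such that the differential of $\Phi$ at $n$ turns $u$ by nearly $\vartheta_p$, away from $Mu$. For small $\delta>0$,
$$
\la Mu,\Phi(n+\delta u)-\Phi(n)\ra<0 .
$$
Take $\sigma_0=0$, $U=\lambda|x|^2/2$, and two atoms of mass $1/2$ at $z$ and $0$. The tangent map is $I+t\Ga+o(t)$, where $\Ga(v_1,v_2)=\frac12(M(v_2-v_1),M(v_1-v_2))$. It increases the $\ell^p$ norm of $(n+\delta u,n)$ at first order in $t$. By (\ref{atoms}), $\Gamma_p(t)>1$ for small $t>0$. Since $\Ga$ is self-adjoint, the case $p=\infty$ follows from the case $p=1$.
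\end{proof}

\section{Some extensions}\label{sec-ext}

\subsection{Diffusions without confinement}

When $U=0$, the mean of $\phi_t(\mu)$ is constant and $(H_C)$ holds only with $\lambda\le0$. An exponential rate then comes from the noise, which keeps $\bar a$ positive on average.

\begin{theo}\label{theo-free}
Assume $U=0$, $\sigma_0>0$, $(H_V)$ and $\liminf_{|z|\to\infty}\alpha(z)>0$. There are $\gamma>0$ and $C=C(K)$ such that, for all $\eta,\mu$ with the same mean and all $t,x,y$ and $1\le p\le\infty$,
\begin{align*}
|X^\eta_t(x)-X^\mu_t(y)|&\le Ce^{-\gamma t}\big(|x-y|+\WW_1(\eta,\mu)\big)\quad\mbox{almost surely},\\
\WW_p(\phi_t(\eta),\phi_t(\mu))&\le 2Ce^{-\gamma t}\,\WW_p(\eta,\mu).
\end{align*}
For $V(z)=|z|^q/q$ with $q\ge2$, one can take $\gamma=c_q(\sigma_0^2d)^{1-2/q}$, where $c_q>0$ depends only on $q$.
\end{theo}

\begin{proof}
By (\ref{key-2}), it suffices to bound $\theta_t$ from below. The identity $z=2(z+\epsilon u)-(z+2\epsilon u)$ and $(H_V)$ give
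$$
\alpha(z)\le2K^2\alpha(z+\epsilon u)+K\alpha(z+2\epsilon u).
$$
Let $Z=X^0-X^{0\prime}$ and $a^0=\EE'[\alpha(Z)]$. Integration over $\epsilon\in[0,1/2]$ shows that $\alpha(Z)\le Ch$. Hence $\theta_t\ge c\int_0^t\EE[a^0_s]\,ds$.

Let $\alpha^+(s)=\sup_{|z|\le s}\alpha(z)$ and $\alpha^-(s)=\inf_{|z|\ge s}\alpha(z)$. Since $\alpha(2z)\le2K\alpha(z)$, we have $\alpha^-(s)>0$ for every $s>0$. Put $\beta=\sigma_0(W-W')$. By $(H_V)$, the Hessian of $V*\phi_t(\mu)$ is bounded by $K(a^0+\alpha^+(|Z|))$ on the segment from $X^0$ to $X^{0\prime}$. Thus
\begin{equation}\label{Z}
|\partial_t(Z-\beta)|\le K\big(a^0+\alpha^+(|Z|)\big)\,|Z| .
\end{equation}
Let $R=16$ and $\delta=1/(16R^2)$. Choose $\tau>0$ so that, with $r=\sigma_0\sqrt{d\tau}$,
$$
3\tau K\alpha^+(4Rr)\le\delta,\qquad\mbox{and set}\quad\kappa=\min\Big(\frac\delta K,\ \frac\tau2\,\alpha^-\Big(\frac r{4R}\Big)\Big).
$$

Consider the event on which the oscillation of $\beta$ over $[0,3\tau]$ is at most $Rr$, and $|\beta_{s+\tau}-\beta_s|\ge r/R$ for at least half of the times $s\in[\tau,2\tau]$. By Doob's inequality, the first property fails with probability at most $24/R^2$. If $|\beta_{s+\tau}-\beta_s|<r/R$, at least half of the $d$ normalized Gaussian coordinates of this increment have absolute value below $1/R$. This has probability at most $2/R$. By Markov's inequality, the second property fails with probability at most $4/R$. The event therefore has probability at least $1/2$.

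We claim that on this event
\begin{equation}\label{claim}
\int_0^{3\tau}\big(a^0_s+\alpha(Z_s)\big)\,ds\ge\kappa .
\end{equation}
If not, then $K\int_0^{3\tau}a^0_s\,ds<\delta$, and the set $\mathcal T=\{s\le3\tau:|Z_s|\ge r/(4R)\}$ has measure less than $\tau/2$. Pick $s_0\le\tau$ outside $\mathcal T$. From time $s_0$, and as long as $|Z|\le4Rr$ and $s\leq 3\tau$, (\ref{Z}) bounds the variation of $Z-\beta$ by $2\delta\cdot4Rr=r/(2R)$. During that time $|Z|\le r/(4R)+Rr+r/(2R)<4Rr$, so the bound holds up to time $3\tau$. Hence $|Z_{s+\tau}-Z_s|\ge r/(2R)$ for half of the times $s\in[\tau,2\tau]$. For each of them, $s$ or $s+\tau$ belongs to $\mathcal T$. This contradicts the bound on the measure of $\mathcal T$.

Taking expectations in (\ref{claim}) gives $\int_0^{3\tau}\EE[a^0_s]\,ds\ge\kappa/4$. The argument applies to every interval of length $3\tau$. So $\theta_t\ge c\kappa\lfloor t/(3\tau)\rfloor$, and the theorem holds with $\gamma=c\kappa/\tau$ for a smaller $c=c(K)$.

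For the power law, $|z|^{q-2}\le\alpha(z)\le(q-1)|z|^{q-2}$. Moreover $\tau r^{q-2}=(\tau\gamma_0)^{q/2}$ with $\gamma_0=(\sigma_0^2d)^{1-2/q}$. We may thus take $\tau\gamma_0$ to be a small constant depending only on $q$, and $\kappa$ is then bounded below in terms of $q$.
\end{proof}

For power laws, the almost sure rate has the optimal order in $\sigma_0$ and $d$. Indeed, let $\eta=\mu=\delta_0$. Then $\partial_t\EE\EE'|Z|^2=2\sigma_0^2d-2\EE\EE'|Z|^q$, and the inequalities of Jensen and H\"older give $\int_0^t\EE|X^0_s|^{q-2}ds\le\gamma_0t$. For the path $W=0$, the origin is at rest and the Jacobian of the flow at that point has norm at least $e^{-(q-1)\gamma_0t}$. An almost sure bound extends to all paths by continuity, so $\gamma\le(q-1)\gamma_0$.

\subsection{Mean field interacting diffusions}

Let $W^1,\dots,W^N$ be independent Brownian motions. Let $\xi_t(z)$ be the solution, started at $z\in(\RR^d)^N$, of
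$$
d\xi^i_t=-\nabla U(\xi^i_t)\,dt-\frac1N\sum_{j=1}^N\nabla V(\xi^i_t-\xi^j_t)\,dt+\sigma_0\,dW^i_t .
$$
Theorem 4.1 of~\cite{AD} bounds the spectral norm of the whole Jacobian of this flow by $e^{-\lambda t}$. Under $(H_V)$, each block $(i,j)$ is bounded by $e^{-\lambda t}(1_{i=j}+C/N)$.

\begin{theo}\label{theo-particles}
Under $(H_V)$ there is $C=C(K)$ such that, almost surely, for all $N,t,i$ and $z,\bar z$,
\begin{equation}\label{particles}
|\xi^i_t(z)-\xi^i_t(\bar z)|\le e^{-\lambda t}\Big(|z_i-\bar z_i|+\frac CN\sum_{j=1}^N|z_j-\bar z_j|\Big).
\end{equation}
Conversely, fix $\lambda\in\RR$ and $\sigma_0>0$. If (\ref{particles}) holds with one constant for all $N$ and all $U$ with $\nabla^2U\ge\lambda I$, then $(H_V)$ holds.
\end{theo}

\begin{proof}
The vectors $v_t(i)=e^{\lambda t}(\xi^i_t(z)-\xi^i_t(\bar z))$ solve (\ref{lin-L}) on $\{1,\dots,N\}$ with the uniform law, and (\ref{triangle}) holds there. The proof of (\ref{key-1}) applies without change and gives (\ref{particles}).

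Conversely, by continuity (\ref{particles}) holds for all continuous noise paths, and suitable paths keep any configuration at rest. Use the potential $\lambda|x|^2/2+U_0$, with the present $\lambda$ and the convex function $U_0$ from the proof of theorem~\ref{theo-main}. Put one particle at $x_1$, and the others at $x_0$ and $x_2$ in proportions tending to $1-m$ and $m$. As $N\to\infty$, the variational equation converges to (\ref{three}), and (\ref{particles}) gives (\ref{three-b}) with $p=1$. We have seen that this implies $(H_V)$.
\end{proof}

\appendix
\section*{Appendix}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

\subsection*{Construction of the Langevin flows}

For a given flow of laws with locally bounded moments, the drift is locally Lipschitz and one-sided Lipschitz. The differential equation for $X-\sigma_0W$ thus has a unique global solution for each continuous $W$, and this solution is continuous in $W$. If $\nabla V$ is Lipschitz, the usual Picard iteration on flows of laws with a second moment gives the nonlinear flow.

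In general, let $V_n$ be the Moreau envelopes of $V$. They are even and convex, with Lipschitz gradients. Moreover $|\nabla V_n|\le|\nabla V|$, and $\nabla V_n\to\nabla V$ locally uniformly. Let $X^n$ be the corresponding solutions. It\^o's formula and monotonicity bound all moments of $X^n-X^{n\prime}$. They also bound $\EE|X^n|^2$, since $\EE\EE'\la X^n,\nabla V_n(X^n-X^{n\prime})\ra\ge0$. So all moments of $X^n$ are bounded, uniformly in $n$ and locally uniformly in time. Furthermore,
$$
\partial_t\|X^n-X^j\|_2^2\le(1-2\lambda)\|X^n-X^j\|_2^2+\EE\EE'\big|(\nabla V_n-\nabla V_j)(X^j-X^{j\prime})\big|^2 .
$$
The last term tends to $0$ as $n,j\to\infty$. Hence $X^n$ converges to a solution. The same computation gives uniqueness among solutions with locally bounded moments.

\subsection*{A scaling argument}

Consider a time homogeneous model satisfying $(H_C)$, with $\sigma=\sigma_0I$. Suppose that $R_n\to\infty$ and that $b_n(x,y)=b(R_nx,R_ny)/R_n$ converges locally uniformly to a Lipschitz drift $\tilde b$. Let $Z$ take finitely many values. Let $R_nX^n$ be the nonlinear diffusion started at $R_nZ$, and let $\tilde X$ be the noiseless nonlinear flow with drift $\tilde b$ started at $Z$. Each $b_n$ satisfies $(H_C)$, so
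$$
\partial_t\|X^n-\tilde X\|_2^2\le(1-2\lambda)\|X^n-\tilde X\|_2^2+\EE\EE'\big|(b_n-\tilde b)(\tilde X',\tilde X)\big|^2+\sigma_0^2d/R_n^2 .
$$
Thus $X^n_t\to\tilde X_t$ in $L^2$, locally uniformly in $t$. The distance $\WW_p$ is homogeneous under dilations and lower semicontinuous under weak convergence. Hence the limit flow satisfies (\ref{def-Gp}) on finitely supported laws, with the constant $\Gamma_p(t)$ of the original model. It follows that (\ref{atoms}) holds with $J_t$ any tangent map of $\tilde b$.

The examples below are written in the plane. For $d>2$, give the other coordinates the drift $-\lambda y$.

\subsection*{Proof of (\ref{gen-low})}

Identify the plane with $\mathbb C$. Let $\chi$ be smooth and radial, equal to $1$ for $|y|\le2$ and to $0$ for $|y|\ge3$. Let $\Psi$ be smooth, radial and convex, zero on the unit disc and affine in $|y|$ for $|y|\ge4$. Choose it so that, on $2\le|y|\le3$, its Hessian is bounded below by the Lipschitz constant of $y\mapsto\chi(y)y$. The fields
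$$
\beta_\pm(y)=\pm i\chi(y)y-\nabla\Psi(y)
$$
are odd and bounded, and equal $\pm iy$ on the unit disc. Their Jacobians have nonpositive symmetric part and are $O(1/(1+|y|))$. With $r_n=(2n)!$ and $R_n=(2n+1)!$, define
$$
b(x,y)=-\lambda y+ix+\sum_{n\ge1}\big[r_n\beta_+(y/r_n)+R_n\beta_-(y/R_n)\big].
$$
The $n$-th term vanishes for $|y|\le r_n$, so the sum is locally finite. For $r_n<|y|\le r_{n+1}$ its Jacobian is at most $C(1+\sum_{j<n}R_j/r_n)$, which is bounded. Thus $b$ is smooth and Lipschitz, with $L=1$. It satisfies $(H_C)$ because multiplication by $i$ is skew-symmetric. Along $R_n$, the scaling limit is $\tilde b(x,y)=-\lambda y+ix+\beta_-(y)$.

For this drift, put mass $1-m$ at $0$ and mass $m/2$ at each of $\pm R$. By symmetry, the mean and the central atom stay at $0$. As $R\to\infty$, the outer atoms remain far away on $[0,t]$, and $J_t\to e^{it\Ga}$. Here $(\Ga v)_j=\sum_lm_lv_l$ at the outer atoms and $(\Ga v)_j=\sum_lm_lv_l-v_j$ at the central one. The matrix $\Ga$ is real and self-adjoint on $\ell^2(m)$, so the adjoint of $e^{it\Ga}$ is its complex conjugate. Its norms for conjugate exponents therefore agree, and we may assume $p\ge2$.

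Start from the value $w_0=1$ at the central atom and the value $v_0=0$ at both outer atoms. Then
$$
\dot v=i\big(w+m(v-w)\big),\qquad\dot w=im(v-w).
$$
Conservation of the $\ell^2(m)$ norm gives $|w_s|\le1$ and $|\dot v_s|\le1$. For $s\le t$ and $t\ge1$, we deduce $|v-w|\le2t$, $|w-1|\le2mt^2$ and $|\dot v-i|\le4mt^2$. With $m=1/(8t^2)$ we get $|v_t|\ge t/2$. Hence $\Gamma_p(t)\ge m^{1/p}t/2\ge t^{1-2/p}/6$.\qed

\subsection*{Proof of (\ref{L-low})}

A linear change of time reduces the proof to $L=1$.

{\em The potential.} Let $(u_n)$ be dense in the plane, with $1/n\le|u_n|\le n$. Let $R_1=1$ and $R_n=n^5\sum_{j<n}R_j$. Choose smooth functions $\psi_n$ that vanish on $(-\infty,R_n/(2n)]$, with $0\le\psi_n''\le1$, $\psi_n''=1$ on $[R_n/n,nR_n]$ and $\psi_n''=0$ on $[2nR_n,\infty)$. Set
$$
U(x)=\frac\lambda2|x|^2+\sum_{n\ge1}\psi_n(\la u_n,x\ra).
$$
The $j$-th term vanishes for $|x|\le R_j/(2j^2)$, and its gradient is bounded by $2j^2R_j$. Its Hessian is bounded by $j^2$ and is supported in a strip of width $2j^2R_j$. Since $R_j\geq j^5$, the potential $U$ is smooth and $0\le\nabla^2U(x)-\lambda I\le2|x|I$.

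The terms with $j<n$ have total gradient and total strip width at most $2R_n/n^3$. The terms with $j>n$ vanish for $|x|\le n^3R_n/2$. This has two consequences.
\begin{enumerate}
\item[(a)] Along any subsequence with $u_n\to u$, the scaling limit of the drift is
$$
\tilde b(x,y)=-\lambda y-\la u,y\ra_+\,u-\la e_1,y-x\ra\,e_1 .
$$
\item[(b)] For any $\varrho>0$ and all large $n$, we have $\nabla^2U=\lambda I+u_nu_n^T$ on some disc of radius $\varrho$.
\end{enumerate}
To check (b), consider the disc with centre $2R_nu_n/|u_n|^2$ and radius $R_n/n$. On it, the $n$-th term has Hessian $u_nu_n^T$ and the later terms vanish. The earlier strips, enlarged by $\varrho$, have total width $o(R_n/n)$. So they cannot cover the concentric disc of half the radius.

{\em The Wasserstein bound.} Let $t\ge1$ and $m=1/(2t)$, and take $u=(1,-\sqrt m)$ in (a). Put mass $m$ at $e^{-\lambda s}y_s$ and mass $1-m$ at $e^{-\lambda s}\bar y_s$, where
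$$
y_s=(1-m)\Big(1,\frac{1-e^{-ms}}{\sqrt m}\Big),\qquad\bar y_s=\Big(1-m+e^{-ms},\frac3{\sqrt m}\Big).
$$
We have $\la u,y_s\ra=(1-m)e^{-ms}>0$ and $\la u,\bar y_s\ra<0$. Substitution shows that this is a trajectory of the noiseless flow. Near it, the equations for $(y,\bar y)$ are linear:
$$
\dot y=-\la u,y\ra u-(1-m)\la e_1,y-\bar y\ra e_1,\qquad\dot{\bar y}=-m\la e_1,\bar y-y\ra e_1 .
$$
The tangent map is the solution operator of this system, which is self-adjoint on $\ell^2(m)$. We may thus assume $p\ge2$. Replacing the second coordinate of $\bar y$ by $0$ gives another solution of the linear system, with initial $\ell^p(m)$ norm at most $2$. Therefore
$$
\Gamma_p(t)\ge\tfrac12\,m^{1/p}|y_t|\ge\tfrac14(1-e^{-1/2})\,m^{1/p-1/2}\ge\tfrac1{11}\,t^{1/2-1/p}.
$$

{\em The almost sure bound.} Fix $t$, and take a subsequence with $u_n\to0$. Let $\mu=\delta_0$ and $\eta=\delta_{R_ne_1}$. The process $v_s=e^{\lambda s}(X^\eta_s(0)-X^\mu_s(0))/R_n$ satisfies
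$$
\dot v=-A_sv+\big(\Delta_s-\la e_1,v\ra\big)e_1,\qquad v_0=0 .
$$
Here $A_s$ is the average of $\nabla^2U-\lambda I$ between the two trajectories, and
$$
\Delta_s=\frac{e^{\lambda s}}{R_n}\int\la e_1,x\ra\,\big(\phi_s(\eta)-\phi_s(\mu)\big)(dx).
$$
By (a) and the scaling argument, $\Delta_s\to1$ uniformly on $[0,t]$. Since the Wiener measure has full support, $|v_t|\le\Gas(t)$ for every continuous path $W$ starting at $0$. By (\ref{L-up}), the two trajectories stay within the distance $\varrho=R_ne^{|\lambda|t}G(t)$ of each other.

Since $\sigma_0>0$, every continuous path starting at $0$ equals $X^\mu(0)$ for some $W$. Let $u(s)$ be a step function with values in the plane. By (b), we can make $X^\mu(0)$ rest successively at the centres of discs of radius $\varrho$ on which $\nabla^2U-\lambda I$ is as close as we wish to the values of $u(s)u(s)^T$. It travels between them along fixed segments, in an arbitrarily short time during which $A_s$ stays bounded. We let the travel time and the approximation error tend to $0$, and then let $n\to\infty$. This shows that $|v_t|\le\Gas(t)$ for the solution of
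\begin{equation}\label{control}
\dot v=-\la u(s),v\ra\,u(s)+\big(1-\la e_1,v\ra\big)e_1,\qquad v_0=0 .
\end{equation}
By approximation, the same holds for every bounded piecewise continuous control $u$.

Take $u=0$ up to time $\log2$, so that $v_s=(1-e^{-s},0)$. For later times, fix $\delta>0$ and set
$$
f_s=\sqrt{\delta^2+(s-\log2)/2}-\delta,\qquad v_s=(1/2,f_s),\qquad F_s=(1/2,-\dot f_s).
$$
Then $\la F_s,v_s\ra=\delta/(4(f_s+\delta))>0$, and $v$ solves (\ref{control}) with $u(s)=F_s/\sqrt{\la F_s,v_s\ra}$. As $\delta\to0$, $|v_t|$ tends to $G(t)$. Hence $\Gas(t)\ge G(t)$, and (\ref{L-up}) gives equality.\qed

\end{document}
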